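\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\p{\partial}\def\R{\mathbb R}\def\cP{{\cal P}}\def\cT{{\cal T}}\def\cE{{\cal E}}
\def\one{{\bf 1}}\def\ep{\epsilon}
\def\pf{\noindent{\bf Proof.} }\def\epf{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\title{Fundamental Solutions for Operators of Tricomi Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the Tricomi operator with arbitrary smooth lower order terms has global fundamental solutions, for every position of the pole, built from three fixed elliptic integrals. The first of these is given by the hypergeometric function $F(1/6,1/6;1;\zeta)$, and none of the three can be omitted. We determine exactly which unions of characteristic regions support a fundamental solution. The closed form extends, locally, to every operator of Tricomi type in any number of variables.
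\end{abstract}

\section{Introduction}

The operator
\begin{equation}\label{P}
\cP=\cT+\alpha\p_x+\beta\p_y+\gamma,\qquad \cT=y\p_x^2+\p_y^2,
\end{equation}
where $\alpha,\beta,\gamma\in C^\infty(\R^2)$ are arbitrary complex valued functions, is elliptic for $y>0$ and hyperbolic for $y<0$. We write $z=(x,y)$. A distribution $E$ on $\R^2$ with $\cP E=\delta_{z_0}$ is a {\em fundamental solution relative to the pole} $z_0=(x_0,y_0)$. We look for closed formulas that remain valid when $z$ and $z_0$ cross the $x$-axis, and we ask where a fundamental solution can be supported.

For $y\le0$ put
$$s=\sqrt{-y},\qquad t=\tfrac23s^3,\qquad \ell=x+t,\qquad m=x-t,$$
and let a subscript $0$ denote the value at the pole. The characteristics are the boundaries of the {\em cusps}
$$C_c=\{9(x-c)^2+4y^3<0\}=\{m<c<\ell\},\qquad c\in\R.$$
If $y_0<0$, the curves $\p C_{\ell_0}$ and $\p C_{m_0}$ cut the plane into four regions:
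$$D_I=\{m<m_0,\ \ell>\ell_0\},$$
$$D_{III}=\{m_0<m<\ell_0<\ell\},\qquad D_{IV}=\{m<m_0<\ell<\ell_0\},$$
and the region $D_{II}$, which contains the elliptic half plane. If $y_0=0$, then $D_I=C_{x_0}$. We set $D_+=\R^2\setminus\bar C_0$.

Let us recall what is known for $\cT$. Barros-Neto and Gelfand \cite{bg1} found two fundamental solutions $F_-$ and $F_+$ relative to the origin. They are multiples of $|9x^2+4y^3|^{-1/6}$ restricted to $C_0$ and to $D_+$. For $y_0<0$ they proved in \cite{bg2} that the restriction to $D_I$ of
\begin{equation}\label{hyp}
\frac{6^{-1/3}}{[(\ell-m_0)(\ell_0-m)]^{1/6}}\,
F\Big(\frac16,\frac16;1;\frac{(\ell-\ell_0)(m-m_0)}{(\ell-m_0)(m-\ell_0)}\Big)
\end{equation}
is a fundamental solution which tends to $F_-$, and they stated analogous results for the other three regions. Poles in the elliptic region are treated in \cite{bg3}. Barros-Neto and Cardoso \cite{bc} consider the complement of $D_I$, and extend the solution in $D_I$ to $y\Delta_x+\p_y^2$. Yagdjian \cite{ya} allows other powers of $y$ in the hyperbolic region. These calculations depend on homogeneity and on invariance under translations in $x$. The operator (\ref{P}) has neither property.

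Our results are expressed through the quartic
\begin{equation}\label{q}
q(\sigma)=\sigma^4+6(y+y_0)\sigma^2-12(x-x_0)\sigma-3(y-y_0)^2
\end{equation}
and the elliptic integrals
\begin{equation}\label{J}
J_j(z,z_0)=\frac{\sqrt3}{\pi}\lim_{R\to\infty}\int_{-R}^R\big(\sigma^jq_+^{-1/2}-\delta_{j2}\big)\,d\sigma,\qquad j=0,1,2.
\end{equation}
Here $q_+^\lambda$ is $q^\lambda$ where $q>0$ and zero elsewhere, and $\delta_{j2}$ is Kronecker's symbol. In $D_I$, the integral $J_0$ equals (\ref{hyp}). To each operator (\ref{P}) we attach a function
\begin{equation}\label{E}
\cE=A_0J_0+A_1J_1+A_2J_2,\qquad A_j\in C^\infty(\R^2\times\R^2),
\end{equation}
and we prove the following.
\begin{enumerate}
\item Up to a smooth function of $(z,z_0)$, $-\cE/2$ is a fundamental solution relative to every point of the plane (Theorem \ref{thall}).
\item For $y_0\le0$, the restriction of $\cE$ to $D_I$ is, again up to a smooth function, the unique fundamental solution supported in $\bar D_I$ (Theorem \ref{thI}). All three integrals are needed already for $\cT+\p_x$.
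\item Every cusp that does not contain the pole is a lacuna of some fundamental solution (Theorem \ref{thcusp}). Both $F_-$ and $F_+$ have counterparts for $\cP$, and these are limits of fundamental solutions with hyperbolic poles.
\item For $y_0<0$, the minimal unions of closed regions that support a fundamental solution are $\bar D_I$, $\bar D_{II}\cup\bar D_{III}$ and $\bar D_{II}\cup\bar D_{IV}$ (Theorem \ref{thsupp}).
\item A closed form of the same kind holds locally for every operator of Tricomi type in $N$ variables, with variable principal part. Its coefficients are analytic if those of the operator are (Theorem \ref{thN}).
\end{enumerate}
The fourth statement shows that Theorems 4.1 and 5.1 of \cite{bg2}, on the single regions $D_{III}$ and $D_{II}$, do not hold as stated. We refer throughout to the arXiv text of \cite{bg2}; its authors published a correction \cite{bgc} to the journal version.

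The paper is arranged as follows. In Section \ref{s2} we obtain $\cE$ by Hadamard's method of descent, starting from the fact that $\cT+\p_x\p_\sigma$ is the wave operator of $\R^3$ in polynomial coordinates. Sections \ref{s3} to \ref{s7} prove the five statements in order.

We close with some related work. Germain and Bader \cite{gb} constructed fundamental solutions for equations whose coefficients depend only on $y$. Leray \cite{le} gave a general method for analytic hyperbolic operators and obtained (\ref{hyp}) as an example. Urabe \cite{ur} used series of hypergeometric functions for singular Cauchy problems of Tricomi type with holomorphic coefficients. The theory of Duistermaat and H\"ormander \cite{dh} provides parametrices for operators of real principal type and describes them microlocally; see \cite{gr} for mixed type. What is added here is a finite formula, in the manner of Hadamard's elementary solution \cite{ha}, that is valid across the change of type, together with exact information on supports. The auxiliary variable $\sigma$ is the one that Eisenhart \cite{ei} introduced in mechanics, and the multiplier of Section \ref{s5} is a variant of those of Morawetz \cite{mo}.

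\section{A Special Parametrix for $\cP$}\label{s2}

We first state Hadamard's construction (\cite{ha}, \cite[Ch.~6]{fr}, \cite[Ch.~2]{bgp}). Let $L$ be a second order operator with smooth coefficients in $N+1$ variables $Z$. Assume that its principal symbol is dual to a metric $g$ of signature $(N,1)$ and that the domain is geodesically convex. Put
$$S(Z,Z_0)=-g(\exp_{Z_0}^{-1}Z,\exp_{Z_0}^{-1}Z),\qquad \chi_\lambda(S)=S_+^\lambda/\Gamma(\lambda+1).$$
As a distribution in $Z$, $\chi_\lambda(S)$ continues holomorphically to ${\rm Re}\,\lambda>-(N+1)/2$. Let $\nu=(1-N)/2$ and $k_0=\lfloor(N-1)/2\rfloor$, so that $k_0+\nu$ is $-1/2$ or $0$. When the tail of Hadamard's series is summed by Borel's lemma, one obtains smooth functions $U_k(Z,Z_0)$ and $\varrho(Z,Z_0)$, with $U_0\ne0$ on $S=0$, such that
\begin{equation}\label{had}
L\sum_{k=0}^{k_0}U_k\,\chi_{k+\nu}(S)=\delta_{Z_0}+\varrho.
\end{equation}
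Each half of the cone $S\ge0$ contributes $\delta_{Z_0}/2$ plus a smooth function. If $L$ is analytic the series converges, and near the diagonal one may take $U_k$ analytic and $\varrho=0$.

\begin{prop}\label{desc}
Let $R(z,z_0)$ be a smooth function larger than the moduli of the roots of (\ref{q}). There is a smooth function $U(\sigma,z,z_0)$, nonzero where $q=0$, such that
$$G=\frac{\sqrt3}\pi\int_{-R}^RUq_+^{-1/2}d\sigma,\qquad G^-=\frac{\sqrt3}\pi\int_{-R}^0Uq_+^{-1/2}d\sigma$$
satisfy $\cP G=-2\delta_{z_0}$ and $\cP G^-=-\delta_{z_0}$ modulo $C^\infty(\R^2\times\R^2)$. Moreover $\cT J_0=-2\delta_{z_0}$, and each $J_j(\cdot,z_0)$ depends continuously on $z_0$ in $L^1_{loc}(\R^2)$.
\end{prop}

\pf The change of variables
$$X=x-\sigma y-\sigma^3/3,\qquad Y=y+\sigma^2,\qquad \Sigma=\sigma$$
is a diffeomorphism of $\R^3$ with Jacobian $1$. We have $\p_x=\p_X$, $\p_y=\p_Y-\sigma\p_X$ and $\p_\sigma=\p_\Sigma+2\sigma\p_Y-(y+\sigma^2)\p_X$. Hence
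$$\cT+\p_x\p_\sigma=\p_Y^2+\p_X\p_\Sigma .$$
This is minus the wave operator with time $\Sigma-X$ and space variables $\Sigma+X$ and $Y$. For $Z_0=(z_0,0)$ we find
$$S=-4\sigma(X-x_0)-(Y-y_0)^2=q/3,$$
and the two halves of the cone lie in $\pm\sigma\ge0$. Each half of $S_+^{-1/2}/2\pi$ is a fundamental solution of the wave operator, and the passage to time and space variables has Jacobian $2$. Therefore
\begin{equation}\label{flat}
(\cT+\p_x\p_\sigma)\,\tfrac{\sqrt3}{\pi}q_+^{-1/2}=-2\delta_{Z_0}.
\end{equation}
In the new variables $q_+^{-1/2}$ is a translate of a fixed locally integrable function. This gives the continuity of $J_j$, since the part of (\ref{J}) over $|\sigma|>R$ is smooth. Integration of (\ref{flat}) in $\sigma$ gives $\cT J_0=-2\delta_{z_0}$.

Now apply (\ref{had}) to $L=\cP+\p_x\p_\sigma$ on all of $\R^3$, and integrate over $[-R,R]$, using either both halves of the cone or the half in $\sigma\le0$. A change of $R$ alters the integrals by smooth functions, so locally $R$ may be taken constant. The term $\p_x\p_\sigma$ then leaves only smooth boundary values.\epf

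We must next replace $U$ by a quadratic polynomial in $\sigma$. Reductions of this kind are familiar in singularity theory (see Kostov \cite{ko}); we prove the version that we need. In the lemma, $q=\sigma^4+\sum_{i=0}^3w_i\sigma^i$ is the general real monic quartic, $\omega=(w,\tau)$ ranges over $\Omega=\R^4\times\R^d$, and $\lambda$ is $-1/2$ or $0$. With $R=2+|w|^2$, set
$$I[U](\omega)=\int_{-R}^RU(\sigma,\omega)\,q_+^\lambda\,d\sigma$$
whenever $q$ has no multiple real root. We call $U$ {\em negligible} if $I[U]$ extends smoothly to $\Omega$. A {\em quadratic} is a polynomial in $\sigma$ of degree at most two with coefficients in $C^\infty(\Omega)$. If $DV=qV_\sigma+(\lambda+1)q_\sigma V$, then
\begin{equation}\label{D}
(DV)\,q_+^\lambda=\p_\sigma(Vq_+^{\lambda+1}).
\end{equation}

\begin{lemma}\label{red}
Every $U\in C^\infty(\R\times\Omega)$ is the sum of a quadratic and a negligible function.
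\end{lemma}

\pf 1. {\em The holomorphic case.} Fix $\omega^0=(w^0,\tau^0)$. Let $\sigma_i$ be the distinct real roots of $q(\cdot,w^0)$, with multiplicities $d_i$. Suppose that $U$ is holomorphic near the points $(\sigma_i,\omega^0)$. We claim that $U=A+DV$ near these points, with $V$ holomorphic and a single holomorphic quadratic $A$. We also claim that $A=O(|\omega-\omega^0|^{n+1})$ if $U$ vanishes to order $4n+3$ at all these points.

Let ${\cal B}$ be the space of bounded holomorphic functions on a union of small disjoint discs centered at the $\sigma_i$. Let ${\cal B}^1$ be the space of those with bounded derivative. The map $M_w(A,V)=A+DV$ from $\mathbb C^3\times{\cal B}^1$ to ${\cal B}$ is bounded and affine in $w$. For $w=w^0$ it has a bounded right inverse $\Phi$. Indeed $\sum(d_i-1)\le3$, so Hermite interpolation gives $A$ such that $U-A$ vanishes to order $d_i-1$ at $\sigma_i$. Then
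$$V=q^{-\lambda-1}\int_{\sigma_i}^\sigma(U-A)q^\lambda\,d\sigma$$
is single valued and holomorphic in the $i$-th disc, and $DV=U-A$. For $w$ near $w^0$, the series $\Phi\sum_{k\ge0}[(M_{w^0}-M_w)\Phi]^k$ is a holomorphic right inverse of $M_w$. This proves the first claim.

On functions that vanish to order at least $3$ at every $\sigma_i$, the first component of $\Phi$ is zero, and $(M_{w^0}-M_w)\Phi$ lowers the order by at most $4$. Expansion in powers of $\omega-\omega^0$ now gives the second claim.

If $\theta(\sigma)$ is a cutoff equal to $1$ near the $\sigma_i$, then $U-A-D(\theta V)$ vanishes near the real zeros of $q$ for $\omega$ near $\omega^0$. By (\ref{D}), $I[U-A]$ is smooth there.

2. {\em High powers of $q$.} Let $Q$ be a cubic in $\sigma$ with coefficients in $C^\infty(\Omega)$. Apply step 1 to the functions $\sigma^jq^k$ and use a partition of unity. This gives quadratics $A$ for which $Qq^k-A$ is negligible. Let $k\ge4n+3$. Since $I[Qq^k]\in C^{k-1}$, the pairs $(A,I[A])$, for all such $A$, form a coset ${\cal A}$ of a $C^\infty(\Omega)$-submodule of $C^n(\Omega)^4$.

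Given $\omega^0$, we can arrange that $A=O(|\omega-\omega^0|^{n+1})$. Integrating first in $w_0$, we see that the mean of $|I[A]|$ over a cube of side $\ep$ centered at $\omega^0$ is $O(\ep^{n+1/2})$. Thus the $n$-jet of $(A,I[A])$ at $\omega^0$ is zero. Whitney's spectral theorem \cite[Ch.~II]{ma} says that a vector function lies in the $C^n$ closure of a submodule if its $n$-jet at each point is the jet of an element of the submodule. So $0$ lies in the closure of ${\cal A}$.

3. {\em Summation.} Repeated use of the Malgrange--Mather division theorem \cite{mat} gives cubics $Q_k$ such that $U=\sum_{k<l}Q_kq^k+q^lU^{(l)}$ for every $l$, with $U^{(l)}$ smooth. Choose quadratics $A^{(k)}$ with $Q_kq^k-A^{(k)}$ negligible. For $k\ge3$ let $n_k=\lfloor(k-3)/4\rfloor$. By step 2 we may require that $(A^{(k)},I[A^{(k)}])$ have $C^{n_k}$ norm at most $2^{-k}$ on $|\omega|\le k$. Then $A=\sum A^{(k)}$ is smooth, and
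$$I[U-A]=\sum_{k<l}I[Q_kq^k-A^{(k)}]+I[q^lU^{(l)}]-\sum_{k\ge l}I[A^{(k)}]$$
is of class $C^{n_l}$ for every $l\ge3$.\epf

We return to the quartic (\ref{q}). For fixed $y$ and $z_0$ its discriminant is a nonzero polynomial in $x$. So the lemma, applied with $\tau=(z,z_0)$, gives a function $\cE$ of the form (\ref{E}) that differs from $G$, for each $z_0$ and almost every $z$, by a smooth function of $(z,z_0)$. Consequently
\begin{equation}\label{par}
\cP\cE=-2\delta_{z_0}+f,\qquad f\in C^\infty(\R^2\times\R^2).
\end{equation}
We fix this $\cE$. For $\cP=\cT$ we take $\cE=J_0$ and $f=0$.

\begin{prop}\label{roots}
On $W=\{(z,z_0):y<0,\ y_0<0,\ |x-x_0|<t+t_0\}$ there are smooth functions $J_j^\circ$ such that, off the characteristics through $z_0$,
$$J_j=(1+\one_{D_{III}\cup D_{IV}})\,J_j^\circ .$$
\end{prop}

\pf For $\sigma\ne0$ write $q=12\sigma\,(h(\sigma)-(x-x_0))$, where
$$h(\sigma)=\frac{\sigma^3}{12}+\frac{(y+y_0)\sigma}2-\frac{(y-y_0)^2}{4\sigma}.$$
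The function $h$ is odd, and
\begin{equation}\label{h}
h'(\sigma)=\frac{[\sigma^2-(s-s_0)^2][\sigma^2-(s+s_0)^2]}{4\sigma^2},\qquad h(s\pm s_0)=-(t\pm t_0).
\end{equation}
If $y\ne y_0$, then on $\sigma>0$ it rises from $-\infty$ to $-|t-t_0|$, falls to $-(t+t_0)$, and rises to $+\infty$. If $y=y_0$, then $h$ is a cubic and $0$ is a root of $q$. In either case the least and the greatest real roots are simple throughout $W$. Hence the part $J_j^\circ$ of (\ref{J}) in which $q_+^{-1/2}$ is restricted to the two unbounded intervals is smooth. There are no other real roots if $|x-x_0|<|t-t_0|$. There are two more if $|t-t_0|<|x-x_0|<t+t_0$, that is, in $D_{III}\cup D_{IV}$.

In the latter case take the branch $q^{-1/2}=\sigma^{-2}+O(\sigma^{-4})$ in the upper half plane, and integrate $\sigma^jq^{-1/2}-\delta_{j2}$ around a large half disc. In the limit the arc contributes $0$ or $\pi i$. The branch is positive on the unbounded intervals, negative on the middle interval, and imaginary on the other two. Taking real parts, we find that the middle interval also contributes $J^\circ_j$ to $J_j$.\epf

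\section{Fundamental Solutions in the Whole Plane}\label{s3}

The transpose $\cP^t$ is again of the form (\ref{P}). For a point $z$ with $y\le0$, let $\Delta(z)=\{z':y'\le0,\ m\le m'\le\ell'\le\ell\}$ be the closed characteristic triangle above $z$. The next lemma rests on the usual energy method for degenerate hyperbolic equations (compare \cite{ol}).

\begin{lemma}\label{cauchy}
(i) Let $u$ be a distribution in an open set $\Omega\subset\R^2$, with $\cP u=0$ and $u=0$ for $y>0$. Then $u=0$ near every point $z$ with $y\le0$ and $\Delta(z)\subset\Omega$.

(ii) Let $g(z,z_0)$ be smooth on $\R^2\times\{y_0\le0\}$ and zero for $z\notin D_I$. Then $g=\cP v$ for a function $v$ with the same two properties.
\end{lemma}

\pf Let $\cP v=g$ in $y<0$, where $v$ is smooth, has bounded support in each strip $-R\le y<0$, and may depend on $z_0$. Let $v'$ run over the derivatives of $v$ of order at most $k$ in $(x,z_0)$, and put
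$$e(y)=\sum\int(|v'_y|^2+|y||v'_x|^2+|v'|^2)\,dx,\qquad d(y)=\sum\int|v_x'|^2dx.$$
Let $\eta(y)=\sum\int|g'|^2dx$ be the corresponding sum for $g$. On bounded sets the equation gives $de/dy=-d+O(e+\sqrt{ed}+\eta)$. Therefore
\begin{equation}\label{en}
-C(e/|y|+\eta)\le de/dy\le C(e+\eta).
\end{equation}
If $e$ is bounded for every $k$, then Sobolev's inequality and the equation bound all derivatives of $v$.

(i) Let $\varphi$ be a test function supported near $z$. Solve the strictly hyperbolic equation $\cP^tv=\varphi$ in $y<0$, with $v=0$ for large $-y$. The support of $v$ is close to $\Delta(z)$. By the upper bound in (\ref{en}), $v$ is smooth up to $y=0$, so it extends to an element of $C_c^\infty(\Omega)$. Now $\varphi-\cP^tv$ vanishes to infinite order on the support of $u$. Hence $\langle u,\varphi\rangle=\langle u,\cP^tv\rangle=0$.

(ii) For $y_0<0$, solve $\cP v=g$ with $v=0$ for $y>y_0$. The solution is smooth in $(z,z_0)$ and vanishes outside $D_I$. Since $g=0$ for $y\ge0$, we have $\eta=O(|y|^n)$ for every $n$, uniformly for bounded $z_0$. Also $e=0$ near $y=0$. The lower bound in (\ref{en}), with the integrating factor $|y|^{-C}$, bounds $e$ uniformly as $y_0\to0$. So $v$ extends smoothly to $y_0\le0$.\epf

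The null bicharacteristics of $\cP$ satisfy $\dot x=2y\xi$, $\dot y=2\eta$, $\dot\eta=-\xi^2$, with $\xi\ne0$ constant. Each of them projects onto an entire curve $\p C_c$. We shall use H\"ormander's propagation theorem \cite[Theorems 26.1.1, 26.1.4]{ho}: if $\cP u$ is smooth, or is in $L^2_{loc}$, then microlocal smoothness, respectively $H^1$ regularity, of $u$ propagates along these curves.

\begin{theorem}\label{thall}
There is $B\in C^\infty(\R^2\times\R^2)$ such that
$$-\tfrac12(A_0J_0+A_1J_1+A_2J_2)+B$$
is a fundamental solution of $\cP$ relative to $z_0$, for every $z_0\in\R^2$.
\end{theorem}

\pf Let $v$ be a distribution with compact support, and let $\cP^tv$ be supported in $K=[-R,R]^2$. Elliptic unique continuation gives $v=0$ in $\{y>0\}\setminus K$. Lemma \ref{cauchy}(i) then gives $v=0$ where $m>R$ or $\ell<-R$, and strict hyperbolicity gives $v=0$ for $y<-R$. So the support of $v$ lies in a compact set that depends only on $K$; that is, $\R^2$ is $\cP$-convex. The same argument shows that $\cP^tv=0$ implies $v=0$.

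No complete bicharacteristic stays over a compact set. Together with the injectivity of $\cP^t$, this implies that $\cP u=g$ has a smooth solution near any given compact set, for every smooth $g$ \cite[Theorem 26.1.7]{ho}. By $\cP$-convexity, $\cP$ maps $C^\infty(\R^2)$ onto itself \cite[Theorem 38.2]{tr}. The completed projective tensor product of two surjections of Fr\'echet spaces is surjective. Hence $\cP$ also maps $C^\infty(\R^2\times\R^2)$ onto itself \cite[Proposition 43.9, Theorem 51.6]{tr}. In view of (\ref{par}), it suffices to solve $\cP B=f/2$.\epf

\section{The Fundamental Solution in the Region $D_I$}\label{s4}

\begin{theorem}\label{thI}
For $y_0\le0$, exactly one fundamental solution of $\cP$ relative to $z_0$ vanishes for $y>0$. It is
$$E_-=\one_{D_I}(A_0J_0+A_1J_1+A_2J_2)+B_-,$$
where $B_-$ is smooth on $\R^2\times\{y_0\le0\}$ and vanishes for $z\notin D_I$.
\end{theorem}

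\pf Uniqueness follows from Lemma \ref{cauchy}(i).

1. Let $y_0<0$, and work in $W$, which contains $\bar D_I\times\{z_0\}$. Put $u=\ell-\ell_0$, $v=m_0-m$ and $\cE^\circ=\sum A_jJ_j^\circ$. With $H$ the Heaviside function, Proposition \ref{roots} reads
$$\cE=[1+H(u)+H(v)-2H(u)H(v)]\,\cE^\circ .$$
The principal part of $\cP$ is a multiple of $\p_u\p_v$. So there are smooth functions $\kappa_1(v)$, $\kappa_2(u)$ and a constant $c$ such that
\begin{align*}
\cP(H(u)\cE^\circ)&=H(u)\cP\cE^\circ+\kappa_1\delta(u),\\
\cP(H(v)\cE^\circ)&=H(v)\cP\cE^\circ+\kappa_2\delta(v),\\
\cP(H(u)H(v)\cE^\circ)&=H(u)H(v)\cP\cE^\circ+\kappa_1\delta(u)H(v)+\kappa_2\delta(v)H(u)+c\,\delta_{z_0}.
\end{align*}
Thus $\cP\cE$ is a measure with singular part
$$\kappa_1\delta(u)(1-2H(v))+\kappa_2\delta(v)(1-2H(u))-2c\,\delta_{z_0}.$$
Comparison with (\ref{par}) gives $\kappa_1=\kappa_2=0$ and $c=1$. It also gives
\begin{equation}\label{two}
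f=\cP\cE^\circ\ \mbox{ where } uv>0,\qquad f=2\cP\cE^\circ\ \mbox{ where } uv<0.
\end{equation}
Since $D_I=\{u>0,v>0\}$, we conclude that
\begin{equation}\label{parI}
\cP(\one_{D_I}\cE)=\delta_{z_0}+\one_{D_I}f\quad\mbox{in }\R^2.
\end{equation}
By continuity in $L^1_{loc}$, this holds for $y_0=0$ as well.

2. Both $f$ and $\cP\cE^\circ$ are smooth on $W$. By (\ref{two}), each derivative of $f$ in $(z,z_0)$ equals twice itself on $uv=0$, and so vanishes there. As $f$ is smooth on $\R^4$, it vanishes to infinite order whenever $z\in\p D_I$, including when $y_0=0$. Therefore $\one_{D_I}f$ is smooth on $\R^2\times\{y_0\le0\}$. Lemma \ref{cauchy}(ii) provides $B_-$ with $\cP B_-=-\one_{D_I}f$.\epf

The formula and Proposition \ref{desc} give at once the following result.

\begin{cor}
As $z_0\to0$ with $y_0\le0$, $E_-(\cdot,z_0)$ converges in $L^1_{loc}$ to the fundamental solution relative to the origin that is supported in $\bar C_0$.
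\end{cor}

For $\cP=\cT$ we have $B_-=0$. By uniqueness and \cite[Theorem 3.1]{bg2}, $J_0$ is the function (\ref{hyp}) in $D_I$. For other operators this function does not suffice.

\begin{prop}
Let $\cP=\cT+\p_x$. Suppose that $E_-=\sum A_jJ_j+B$ for $z\in D_I$ and $(z,z_0)$ near $0$, with any smooth $A_j$ and $B$. Then $A_0(0)=1$, $A_1(0)=-1$ and $A_2(0)=1/2$.
\end{prop}

\pf Take $x_0=0$ and $s>s_0>0$, and consider boundary values from $D_I$ on the curves $x=\pm(t-t_0)$. Put $\tau=\pm(s-s_0)$. The conditions $\kappa_i=0$ and $c=1$ above become
$$\frac{dE_-}{ds}+\Big(\frac1{2s}\mp1\Big)E_-=0,\qquad E_-\big|_{s=s_0}=\frac1{2s_0}.$$
So $E_-=e^\tau/(2\sqrt{ss_0})$. The same calculation for $\cT$ gives $J_0=1/(2\sqrt{ss_0})$. By (\ref{h}), the middle interval in Proposition \ref{roots} shrinks to the point $-\tau$ on these curves, so that $J_j=(-\tau)^jJ_0$. Hence
$$e^\tau=A_0-A_1\tau+A_2\tau^2+2\sqrt{ss_0}\,B .$$
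The coefficients are smooth functions of $x=O(s^3)$, $y=-s^2$ and $y_0=-s_0^2$. The terms of degree $0$ and $1$ in $(s,s_0)$ give $A_0(0)=1$, $A_1(0)=-1$ and $B(0)=0$. The coefficient of $ss_0$ gives $A_2(0)=1/2$.\epf

\section{Fundamental Solutions Outside a Cusp}\label{s5}

In this section $\|\cdot\|$ is the norm of $L^2(D_+)$, and
$$\rho=(x^4+y^6)^{1/6},\qquad \|v\|_*=\|\rho^{1/2}v_x\|+\|v_y\|+\|v\|.$$
No boundary condition is imposed on $\p D_+$ in the following estimate.

\begin{prop}\label{est}
For each compact $K\subset\R^2$ there is a constant $c_K$ such that
$\|v\|_*\le c_K\|\rho\cP^tv\|$ for all $v\in C_c^\infty(K)$.
\end{prop}

\pf 1. {\em Near the origin.} Let $a=x$ and $b=\frac23y_++\frac1{12}\rho$. For real $v$, the divergence theorem gives
$$\int_{D_+}\cT v\,(av_x+bv_y)=\int_{D_+}{\cal Q}+\frac12\int_{\p D_+}(|x|-sb)\,(v_y-s\,{\rm sgn}(x)\,v_x)^2\,|dy|,$$
where
$${\cal Q}=\tfrac12(b+yb_y-y)v_x^2+\tfrac12(1-b_y)v_y^2-yb_xv_xv_y .$$
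On $\p D_+$ we have $|x|=\frac23s^3$ and $\rho\le2s^2$, so the boundary term is nonnegative. The inequalities $y\rho_y\ge0$, $|\rho_y|\le1$ and $|y\rho_x|\le|y|^{1/2}$ give ${\cal Q}\ge(\rho v_x^2+v_y^2)/24$. Since $|a|\le\rho^{3/2}$ and $b\le\rho$, we obtain
$$\|\rho^{1/2}v_x\|+\|v_y\|\le C\|\rho\cT v\|,$$
and this extends to complex $v$. Upward translations map $D_+$ into itself, so $\|v\|\le C\|v_y\|$ when the support lies in a fixed bounded set. If $\rho\le\ep\le1$ on the support, then $\|\rho(\cP^t-\cT)v\|\le C\ep^{1/2}\|v\|_*$. This proves the proposition when $K$ is a small neighborhood of the origin.

2. {\em In the interior.} From any point of $D_+$, a bicharacteristic followed in the direction of increasing $|x|$ stays over $D_+$ and leaves $K$. Consider the functions $v\in L^2_{loc}(D_+)$ that vanish outside $K$ and satisfy $\cP^tv\in L^2_{loc}(D_+)$. By the propagation theorem and elliptic regularity they lie in $H^1_{loc}(D_+)$. By the closed graph theorem, for each compact $K'\subset D_+$ there is a compact $K''\subset D_+$ with
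\begin{equation}\label{int}
\|v\|_{H^1(K')}\le C\big(\|\rho\cP^tv\|+\|v\|_{L^2(K'')}\big).
\end{equation}

3. {\em Along the boundary.} Let $\theta(m)$ be $1$ for $m\le\ep$ and $0$ for $m\ge2\ep$. On the characteristic quadrant $\{m\ge0,\ \ell\ge3\ep\}$, the function $\theta v$ is supported in a compact subset of $y<0$. There $\cP^t$ is strictly hyperbolic with $-x$ as time, and the quadrant is a domain of dependence. The standard energy inequality bounds the $H^1$ norm of $\theta v$ on the quadrant by the $L^2$ norm of $\cP^t(\theta v)$. The commutator term is supported where $\ep\le m\le2\ep$, and is controlled by (\ref{int}). The left branch of $\p D_+$ is treated in the same way. Taking $\ep$ small, and applying step 1 to a cutoff of $v$, we get
\begin{equation}\label{fred}
\|v\|_*\le C\big(\|\rho\cP^tv\|+\|v\|_{L^2(K'')}\big)
\end{equation}
for some compact $K''\subset D_+$.

4. If the proposition fails, there is a sequence with $\|v_n\|_*=1$ and $\|\rho\cP^tv_n\|\to0$. By Rellich's theorem and (\ref{fred}), a subsequence converges in $\|\cdot\|_*$. Its limit is a nonzero solution of $\cP^tv=0$ in $D_+$ with bounded support. This solution vanishes for $y>0$ by unique continuation. As $\Delta(z)\subset D_+$ for every $z\in D_+$ with $y\le0$, it vanishes identically by Lemma \ref{cauchy}(i). This is a contradiction.\epf

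Call a distribution $g$ on $\R^2$ {\em admissible} if for every compact $K$ there is a constant $|g|_K$, taken as small as possible, such that $|\langle g,v\rangle|\le|g|_K\|v\|_*$ for $v\in C^\infty_c(K)$.

\begin{prop}\label{solv}
If $g$ is admissible, then $\cP u=g$ has a solution in $\R^2$ with $u/\rho\in L^2_{loc}(\R^2)$ and $u=0$ in $C_0$. For each compact $K$ there are a compact $K_1$ and a constant $C$ such that, given $\ep>0$, one can take $\|u\|_{L^2(K)}\le C|g|_{K_1}+\ep$. The same $K_1$ and $C$ serve for all sufficiently small translates of $\cP$ in $x$.
\end{prop}

\pf 1. Let ${\cal H}_K$ be the completion of $C_c^\infty(K)|_{D_+}$ in the norm $\|\rho\cP^tv\|$, and let ${\cal H}=\bigcup_K{\cal H}_K$. By Proposition \ref{est} these are spaces of functions, $g$ extends to them, and $\theta{\cal H}\subset{\cal H}_K$ for $\theta\in C_c^\infty(K)$.

Let $v\in{\cal H}$, and let $\cP^tv$ vanish outside $K\subset[-R,R]^2$. As in the proof of Theorem \ref{thall}, $v$ vanishes in the upper half plane outside this square, and where $m>R$ or $\ell<-R$. Choose $R'>R+1$ so that the strip $\{0<m\le R+1,\ \ell>R'\}$ misses the square. Hyperbolic uniqueness, with $-x$ as time, shows that $v=0$ in this strip. Likewise $v=0$ in its mirror image. Thus $v\in{\cal H}_{K_1}$ for a compact $K_1$ that depends only on $K$.

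2. The space ${\cal Z}=\rho\cP^t{\cal H}$ lies in $L^2_{comp}(\bar D_+)$, which is the dual of the Fr\'echet space $L^2_{loc}(\bar D_+)$. Define $\Lambda$ on ${\cal Z}$ by $\Lambda(\rho\cP^tv)=\langle g,v\rangle$; we may assume $\Lambda\neq0$. By step 1, ${\cal Z}\cap L^2(K\cap D_+)$ is closed, and $\Lambda$ has norm at most $c=c_{K_1}|g|_{K_1}$ on it. This holds for every $K$. By the Krein--\v Smulian theorem \cite[IV.6.4]{sc}, the affine set $\{\Lambda=1\}$ is therefore weak$^*$ closed.

This set is disjoint from the ball of radius $1/(c+\ep)$ in $L^2(K\cap D_+)$, which is weak$^*$ compact. Separate the two by an element $h$ of $L^2_{loc}(\bar D_+)$. Then $h$ is a nonzero constant on the affine set. After normalization, $h$ represents $\Lambda$ and $\|h\|_{L^2(K\cap D_+)}\le c+\ep$. The function $u=\rho h$, extended by zero, is the required solution.

Finally, $K_1$ does not depend on the coefficients, and Proposition \ref{est} is stable under changes of the lower order coefficients of $\cP^t$ that are uniformly small on $K_1$. This gives the last assertion.\epf

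\begin{theorem}\label{thcusp}
Let $z_0\in\R^2$ and $c\in\R$. The operator $\cP$ has a fundamental solution relative to $z_0$ that vanishes in $C_c$ if and only if $z_0\notin C_c$. It can be taken in $L^2_{loc}(\R^2)$.
\end{theorem}

\pf Necessity is clear. For sufficiency, translate so that $c=0$. Near $z_0$ the operator $\cT$ has a local fundamental solution $e$ that vanishes in $C_0$ and satisfies $\rho^{-1/2}e\in L^2$. If $y_0>0$, any local fundamental solution will do. If $y_0=0$, take $F_+(x-x_0,y)$. If $y_0<0$ and, say, $x_0>0$, take the bounded one that is given by Riemann's function in the quadrant $\{m\ge m_0,\ \ell\ge\ell_0\}$.

Let $\theta$ be a cutoff with small support, equal to $1$ near $z_0$. Then
$$\langle\delta_{z_0}-\cP(\theta e),v\rangle=\int e\,[\cT(\theta v)-\theta\cP^tv].$$
The bracket is of first order in $v$, so $\delta_{z_0}-\cP(\theta e)$ is admissible. Add to $\theta e$ the solution given by Proposition \ref{solv}.\epf

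\begin{cor}
For $y_0\le0$ there are fundamental solutions
$$E_+=-\tfrac13(1-\one_{D_I})\,\cE+B_+$$
with $B_+=0$ in $D_I$ and $\cP B_+$ smooth. They can be chosen so that, as $z_0\to0$, they converge in $L^1_{loc}$ to a fundamental solution supported in $\bar D_+$. For $\cP=\cT$ one may take $B_+=0$.
\end{cor}

\pf By (\ref{par}) and (\ref{parI}), we have to solve $\cP B_+=g$ for the smooth function $g=\frac13(1-\one_{D_I})f$. The part $g'_{z_0}$ of $g$ in $x<x_0$ vanishes in $C_{\ell_0}$, and the part in $x>x_0$ vanishes in $C_{m_0}$. Both cusps contain $D_I$, and Proposition \ref{solv} applies to each part after a translation. This gives existence.

For convergence it is enough, by symmetry, to treat $g'_{z_0}$. Let $u$ be the solution for $z_0=0$. Let $\tilde\cP$ and $\tilde g$ be $\cP$ and $g'_{z_0}$ written with $(\ell_0,0)$ as origin. Then
$$\tilde g-\tilde\cP u=(\tilde g-g_0')+(\cP-\tilde\cP)u$$
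is admissible, and each of its seminorms $|\cdot|_K$ tends to $0$ as $z_0\to0$. Apply Proposition \ref{solv} to $\tilde\cP$, letting $K$ exhaust the plane slowly enough as $z_0\to0$. We obtain corrections to $u$ that tend to $0$ in $L^2_{loc}$. Translating back completes the proof.\epf

\section{Fundamental Solutions in the Regions $D_{II}$, $D_{III}$ and $D_{IV}$}\label{s6}

\begin{theorem}\label{thsupp}
Let $y_0<0$. A union of some of the four closed regions contains the support of a fundamental solution of $\cP$ relative to $z_0$ if and only if it contains one of the sets
$$\bar D_I,\qquad \bar D_{II}\cup\bar D_{III},\qquad \bar D_{II}\cup\bar D_{IV}.$$
\end{theorem}

\pf 1. The last two sets are the complements of $C_{m_0}$ and $C_{\ell_0}$. Sufficiency therefore follows from Theorems \ref{thI} and \ref{thcusp}. A fundamental solution that vanishes in $D_{II}$ is $E_-$, and so does not vanish in $D_I$. It remains to show that no fundamental solution $E$ is supported in $\bar D_{II}$.

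2. Suppose that there is one. Let $u=E+G^-$, with $G^-$ as in Proposition \ref{desc}. Then $\cP u$ is smooth, and $u=G^-$ outside $\bar D_{II}$. The function $G^-$ is smooth near any point where $y\ne y_0$ and the negative roots of $q$ are simple. By (\ref{h}), this is the case in $D_{III}\cap\{y<y_0\}$. It is also the case on the arc $\{\ell=\ell_0,\ m<m_0\}$ between $D_I$ and $D_{IV}$, where $x<x_0$ and there is just one negative root.

Fix a point $z_1$ with $y_1<y_0$ on the reflected characteristic $m=\ell_0$. Two curves $\p C_c$ pass through $z_1$. One is $\p C_{\ell_0}$, which contains the arc just mentioned. The other enters $D_{III}\cap\{y<y_0\}$. Both thus pass through points near which $u$ is smooth. By the propagation theorem, $u$ is smooth near $z_1$.

3. At $z_1$ we have $x-x_0=t+t_0$. By (\ref{h}), $q$ has the double root $\sigma_*=-(s+s_0)$ and is positive on both sides of it, while the remaining negative root is simple. Let $z\to z_1$ in $D_{III}$. By Fatou's lemma, the integral of $q_+^{-1/2}$ over a small fixed neighborhood of $\sigma_*$ tends to $+\infty$. The rest of the integral defining $G^-$ stays bounded. Since $U(\sigma_*,z_1,z_0)\ne0$, we get $|u(z)|=|G^-(z)|\to\infty$. This contradicts step 2.\epf

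{\bf Remark.} The disagreement with \cite{bg2} comes from Lemma 4.1 of that paper. In its notation, the treatment of the integral $I^{(2)}$ requires the constant terms of the series $v$ and $V$ to satisfy $V_0=6v_0$. Since $\Psi(7/6)-\Psi(1/6)=6$, one has $V_0=6v_0-36u_0$ instead. A layer on the reflected characteristic is therefore left over.

\section{Fundamental Solutions in $N$ Variables}\label{s7}

Now let $\cP$ be any second order operator with smooth coefficients near $0\in\R^N$, $N\ge2$, and with real principal symbol $p(z,\zeta)=\sum p^{ij}(z)\zeta_i\zeta_j$. We say that $\cP$ is {\em of Tricomi type} at $0$ if $p(0,\cdot)$ is positive semidefinite, its kernel is a line $\R\zeta^0$, and
\begin{equation}\label{type}
d_zp(0,\zeta^0)\notin\R\zeta^0.
\end{equation}
Condition (\ref{type}) says that the Hamilton field of $p$ is not radial at $(0,\zeta^0)$, that is, that $\cP$ is of principal type.

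\begin{theorem}\label{thN}
Let $\cP$ be of Tricomi type at $0$. There are $r>0$, a neighborhood $\Omega$ of $0$, a real monic quartic $q(\sigma)$ with coefficients in $C^\infty(\Omega\times\Omega)$, and functions $A_{jk},B\in C^\infty(\Omega\times\Omega)$ such that
$$E(z,z_0)=\sum_{k=0}^{\lfloor(N-1)/2\rfloor}\sum_{j=0}^2A_{jk}(z,z_0)\int_{-r}^r\sigma^j\,\chi_{k+(1-N)/2}(q)\,d\sigma+B(z,z_0)$$
is a fundamental solution in $\Omega$ relative to every $z_0\in\Omega$. The quartic depends only on $p$. If $\cP$ has analytic coefficients, then $q$, $A_{jk}$ and $B$ can be taken analytic.
\end{theorem}

\pf 1. {\em The quartic.} Choose linear coordinates in which $\zeta^0=dz_1$ and $p(0,\zeta)=\zeta_2^2+\dots+\zeta_N^2$. Near $0$, the principal symbol of $L=\cP+\p_{z_1}\p_\sigma$ is dual to a metric $g$ of signature $(N,1)$, and $V=\p_\sigma$ is a Killing field. By Cramer's rule, $g(V,V)=\det(p^{ij})/\det g^{-1}$. On the line $z=0$ we thus have $g(V,V)=0$ and $d\,g(V,V)=-4\,dp^{11}$. The acceleration of this line is
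$$V'=\nabla_VV=-\tfrac12\,{\rm grad}\,g(V,V)=2\,{\rm grad}\,p^{11},$$
and $g(V',V')=4p(0,dp^{11})>0$ by (\ref{type}).

Let $V''=\nabla_VV'$. In normal coordinates at the origin, the line is
$$\sigma V+\tfrac12\sigma^2V'+\tfrac16\sigma^3V''+O(\sigma^4).$$
Differentiating $g(V,V)=0$ along it gives $g(V,V')=0$ and $g(V,V'')=-g(V',V')$. Hence
$$S((0,\sigma),(0,0))=\tfrac1{12}g(V',V')\sigma^4+O(\sigma^5).$$
By the preparation theorem of Malgrange, or of Weierstrass in the analytic case, $S((z,\sigma),(z_0,0))$ is a positive multiple of a real monic quartic $q$. At $z=z_0=0$ we have $q=\sigma^4$. In particular $\chi_\lambda(q)$ is defined for ${\rm Re}\,\lambda>-(N+1)/2$, and (\ref{had}) holds with $q$ in place of $S$ after a change of the $U_k$.

2. {\em Descent and reduction.} Take $r$ small, and then $\Omega$ so small that the roots of $q$ lie in $|\sigma|<r/2$. Integration of (\ref{had}) in $\sigma$ shows that
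$$\sum_{k=0}^{k_0}\int_{-r}^rU_k\,\chi_{k+\nu}(q)\,d\sigma$$
is a parametrix with error in $C^\infty(\Omega\times\Omega)$. For $k<k_0$, divide by the cubic $q_\sigma$ to get $U_k=A+q_\sigma\psi$, with $A$ quadratic in $\sigma$. With $\lambda=k+\nu$,
$$U_k\chi_\lambda(q)=A\chi_\lambda(q)+\p_\sigma\big(\psi\chi_{\lambda+1}(q)\big)-\psi_\sigma\chi_{\lambda+1}(q).$$
The middle term integrates to a smooth function, and the last is absorbed into $U_{k+1}$. In this way we make $U_0,\dots,U_{k_0-1}$ quadratic, one after another. For $k=k_0$ we use Lemma \ref{red}. It applies because, for each $z_0$, the real roots of $q$ are simple for almost every $z$; this is Sard's theorem for the projection of the cone $S=0$. We obtain the double sum of the theorem, with an error $f\in C^\infty(\Omega\times\Omega)$.

In the analytic case we use Weierstrass division and only step 1 of Lemma \ref{red}, shrinking $r$ and $\Omega$ as needed. Then the $A_{jk}$ and $f$ are analytic.

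3. {\em The error.} It remains to solve $\cP B=-f$ near $(0,0)$. In the analytic case, apply the Cauchy--Kowalevski theorem with data on $z_2=0$.

In the smooth case let $K$ be a small closed ball about $0$. No complete bicharacteristic stays over $K$. Otherwise, letting $K$ shrink, we would find that the Hamilton field is radial at $(0,\zeta^0)$. By \cite[Theorem 26.1.7]{ho}, the solutions of $\cP^tv=0$ supported in $K$ form a finite dimensional space of smooth functions. This space is therefore zero when $K$ is small enough, and the same theorem shows that $\cP$ maps $C^\infty(K)$ onto itself. Smooth dependence on $z_0$ is obtained by tensor products, as in Theorem \ref{thall}.\epf

{\bf Remarks.} 1) In two variables, a second order operator of real principal type is at each point elliptic, hyperbolic or, up to sign, of Tricomi type. Indeed, if $p(0,\cdot)$ were identically zero, a real root of the cubic form $\zeta\wedge d_zp(0,\zeta)$ would give a radial point. So Theorem \ref{thN} and Hadamard's construction together cover all such operators.

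2) Theorem \ref{thN} is local, and it does not cover symbols whose rank drops by more than one, such as that of $y\Delta_x+\p_y^2$ with $x\in\R^n$, $n\ge2$. Our results on supports concern only the operators (\ref{P}).

\end{document}
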